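\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\newtheorem{algor}[dfn]{Algorithm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\zpp}{\mathbf{ZPP}}
\newcommand{\fqp}{\mathtt{FEAS}_{\Q_{\mathrm{primes}}}}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\dia}{\hfill$\diamond$}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\title{A Short Proof of Near $\np$-Completeness\\
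for $p$-adic Roots in One Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avenda\~no, Ibrahim, Rojas, and Rusek
on detecting $p$-adic rational roots of sparse univariate polynomials. A single
explicit polynomial, which encodes Subset Sum and has derivative $-1$ mod $p$,
replaces their chain of reductions through the complex numbers. The necessary
primes come from Page's theorem of 1935, in place of a theorem of Alford,
Granville, and Pomerance. The upper bounds use neither resultants nor higher
order Hensel lifting. Our hard inputs also lie in the family that is shown to
be in $\np$, so the problem on that family is $\np$-complete under zero-error
randomized reductions.
\end{abstract}

\section{Introduction}
Over $\Q_p$, as over $\R$, one can certify a root by giving an approximation
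at which the derivative is not too small. Over $\Q_p$ the crudest
approximation is a residue mod $p$. Avenda\~no, Ibrahim, Rojas, and Rusek
\cite{airr}, following work on sparse polynomials over $\R$ \cite{brs}, showed
that detecting $p$-adic roots in one variable is in $\np$ for most inputs and
is $\np$-hard under randomized reductions. We will see that simple roots mod
$p$ are enough to explain both facts.

To fix notation, let $\Pro$ be the set of primes, $\ord_p$ the $p$-adic
valuation, and $\bar f\in\F_p[x]$ the reduction of $f\in\Z_p[x]$. We write
$[n]:=\{1,\ldots,n\}$, and $\varphi$ is Euler's function. The complexity
classes and the textbook algebra that we use are collected in the Appendix.

\subsection{The $p$-adic Problem: Setting and Results}
\begin{dfn}
Write $f\in\Z[x]$ as $\sum_{i=1}^m c_ix^{a_i}$, with nonzero $c_i$ and
$0\le a_1<\cdots<a_m$. Its \textbf{support} is $\{a_1,\ldots,a_m\}$, and
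$\cF_{1,m}$ is the set of polynomials with exactly $m$ terms. For
$\cI\subseteq\Z[x]\times\Pro$, the problem $\fqp(\cI)$ asks whether $f$ has a
root in $\Q_p$, given a pair $(f,p)$ promised to lie in $\cI$. The input size is
$\log p+\sum_i\log_2[(2+|c_i|)(2+a_i)]$. \dia
\end{dfn}

Call $f$ \textbf{trivial} if it is constant or $f(0)=0$. The answer for such
an $f$ is immediate. Every other $f$ has $a_1=0$ and $m\ge2$.

\begin{dfn}\label{dfn:density}
Given $E\subseteq\Z[x]\times\Pro$, a support $A$, and an integer $H\ge2$,
consider the pairs $(f,p)$ with $f$ of support $A$, all $|c_i|\le H$, and
$p\le H$. Let $\delta_A(H)$ be the proportion of them lying in $E$. As in
\cite[Sec.~2.4]{airr}, $E$ has \textbf{natural density $0$} if
$\delta_A(H)\to0$ as $H\to\infty$, for every $A$. \dia
\end{dfn}

Assertions (1)--(5) below are Theorem 1.4 of \cite{airr}. The final sentence
is a by-product of our proof.

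\begin{thm}\label{thm:main}\mbox{}
\begin{enumerate}
\item $\fqp(\cF_{1,m}\times\Pro)\in\pp$ whenever $m\le2$.
\item $\fqp(\cI)\in\pp$, where $\cI$ consists of the pairs
$(c_1+c_2x^{a_2}+c_3x^{a_3},p)$ such that $p\nmid a_2a_3(a_3-a_2)$ and no line
contains all of $(0,\ord_pc_1)$, $(a_2,\ord_pc_2)$, $(a_3,\ord_pc_3)$.
\item $\fqp((\Z[x]\times\Pro)\setminus E)\in\np$ for some
$E\subsetneqq\Z[x]\times\Pro$ that has natural density $0$ and is a countable
union of algebraic hypersurfaces. Membership in $E$ is decidable in $\pp$ for
pairs in $\cF_{1,3}\times\Pro$.
\item $\fqp(\Z[x]\times\Pro)\in\zpp$ implies $\np\subseteq\zpp$.
\item Under the Wagstaff Conjecture, $\fqp(\Z[x]\times\Pro)\in\pp$ implies
$\pp=\np$.
\end{enumerate}
Assertions (4) and (5) remain true with $(\Z[x]\times\Pro)\setminus E$ in
place of $\Z[x]\times\Pro$.
\end{thm}

\begin{rem}
We need only the residue class $1$ in the Wagstaff Conjecture
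\cite[Conj.~8.5.10]{bs}: the least prime congruent to $1$ mod $D$ is
$O(\varphi(D)\log^2D)$. \dia
\end{rem}

The lower bounds in \cite{airr}, and in its journal version \cite{airr2}, start
from Plaisted's encoding of $\mathtt{3CNFSAT}$ as a system of sparse
polynomials \cite{plaisted}. In \cite{airr} the system is merged by summing
squared moduli on the complex unit circle, moved from $\C$ to $\Q_p$ by
resultants, and finally merged with $x^D-1$ through the form $y^2-pz^2$. The
resulting polynomials are squares mod $p$, so that argument does not show that
nondegenerate inputs are hard. Related hardness results over $\F_p$ appear in
\cite{irr,bcr}, again starting from Plaisted's systems. On the algorithmic
side, Rojas and Zhu \cite{rz} have since handled all trinomials in polynomial
time when $p$ is fixed. Here $p$ is part of the input.

\subsection{One Polynomial, Random Primes, and Initial Forms}
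Subset Sum asks, for positive integers $w_1,\ldots,w_n,t$ written in binary,
whether $\sum_{i\in S}w_i=t$ for some $S\subseteq[n]$. It is $\np$-complete
\cite{karp}. Suppose that $p$ is a prime, that $q_1,\ldots,q_n$ are distinct
primes dividing $p-1$, and that $d_i:=(p-1)/q_i$. Our whole reduction is the
formula
\begin{equation}\label{eq:star}
f(x):=x^{p^2}-x+t+\sum_{i=1}^n w_id_i\sum_{j=1}^{q_i}x^{pjd_i}.\tag{$\star$}
\end{equation}
On $\F_p$, each inner sum acts as a switch that subtracts either $w_i$ or
nothing. The term $x^{p^2}-x$, and the factor $p$ in the exponents, change no
value on $\F_p$. They serve to make $f$ monic with $\bar f'=-1$, so that roots
in $\Q_p$ correspond to roots in $\F_p$.

\begin{ex}
For $p=7$, $(q_1,q_2)=(2,3)$, and $(w_1,w_2)=(1,3)$ we get
\[f=x^{49}+9x^{42}+6x^{28}+3x^{21}+6x^{14}-x+t.\]
Its values at $0,1,\ldots,6\in\F_7$ are $t,\ t-4,\ t-1,\ t,\ t-1,\ t,\ t-3$.
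So for $t\in[6]$, it has a root in $\Q_7$ exactly when $t\in\{1,3,4\}$. \dia
\end{ex}

Storing bits in roots of unity of distinct prime orders is Plaisted's idea
\cite{plaisted}. Cao, Feng, Gao, Huang, and Qiu \cite{cfghq} recently used
normalized geometric sums as $0$--$1$ indicators, in a reduction from
$\mathtt{3CNFSAT}$ to sparse gcds. Adding a multiple of $x^N-1$ to obtain a
single polynomial also occurs in \cite{cghn}, for irreducibility over $\Z$.
Our contribution is to choose a problem that is \emph{linear} in the
indicators, so that no system ever has to be merged, and to force every root
mod $p$ to be simple.

For \eqref{eq:star} to be sparse, the $q_i$ must be small. The next result
supplies them.

\begin{thm}\label{thm:primes}
Given $N\ge2$, a zero-error randomized algorithm finds, in expected time
$N^{O(1)}$, distinct primes $q_1,\ldots,q_N=O(N\log N)$ and a prime
$p\equiv1\pmod{q_1\cdots q_N}$. Under the Wagstaff Conjecture, this can be done
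in deterministic time $N^{O(1)}$.
\end{thm}

Sampling from several coprime moduli, so as to miss the exceptional ones, is
the method of \cite{airr}, which builds on von zur Gathen, Karpinski, and
Shparlinski \cite{gks}. The primes in \cite{airr} have $O(N\log N)$ bits and
come from \cite[Thm.~2.1]{agp}, which rests on zero-density estimates. We
settle for $O(N^3)$ bits, which costs nothing in Theorem~\ref{thm:main}. Two
moduli and the classical zero-free region then suffice.

All passages between $\F_p$ and $\Q_p$ go through one standard Newton polygon
observation (compare \cite{ai}). For $v\in\Z$, define the \textbf{initial form}
\[
f_v(y):=\overline{p^{-\lambda}f(p^vy)}\in\F_p[y],\qquad
\lambda:=\min_i(\ord_pc_i+va_i).
\]
Thus $f_v=\sum\bar u_iy^{a_i}$, where $u_i:=c_ip^{-\ord_pc_i}$ and the sum is
over the indices attaining the minimum. This description lets us compute $f_v$
in polynomial time.

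\begin{lemma}\label{lemma:init}
If $f$ has a root in $\Q_p$ of valuation $v$, then $f_v$ has a root in
$\F_p^*$. If $f_v$ has a simple root in $\F_p^*$, then $f$ has a root in
$\Q_p$ of valuation $v$.
\end{lemma}
\pf The roots of valuation $v$ are $p^v$ times the roots in $\Z_p^*$ of
$p^{-\lambda}f(p^vy)\in\Z[y]$. Reduce mod $p$ for the first claim, and apply
Hensel's Lemma for the second. \qed

\medskip
Section~\ref{sec:back} treats the ingredients in turn, and
Section~\ref{sec:proof} assembles them.

\section{Supporting Results}\label{sec:back}

\subsection{Roots of Unity and Subset Sum}
\begin{lemma}\label{lemma:sum}
Let $f$ be as in \eqref{eq:star}, with $p>\max\{t,\,w_1+\cdots+w_n\}$. Then
$\bar f$ has a root in $\F_p$ iff $\sum_{i\in S}w_i=t$ for some
$S\subseteq[n]$.
\end{lemma}
\pf Let $r\in\F_p$ and $z:=r^{d_i}$. Either $z=0$ or $z^{q_i}=1$. So
$z+z^2+\cdots+z^{q_i}$ equals $q_i$ if $z=1$, and equals $0$ otherwise. Since
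$r^p=r$ and $d_iq_i=-1$ in $\F_p$, we get
\[
\bar f(r)=t-\sum_{i\in S(r)}w_i,\qquad S(r):=\{i\in[n] : r^{d_i}=1\}.
\]
Every $S\subseteq[n]$ arises as some $S(r)$. Indeed, take $r=\gamma^e$, where
$\gamma$ generates $\F_p^*$ and $e:=\prod_{i\in S}q_i$. Then $r^{d_i}=1$ iff
$q_i\mid e$, that is, iff $i\in S$. Finally, $t$ and all subset sums lie in
$[0,p)$, so they are congruent mod $p$ only when equal. \qed

\subsection{Two Moduli to Avoid an Exceptional Zero}
Let $\psi(X;D,1)$ be the sum of $\log\ell$ over the prime powers $\ell^k\le X$
congruent to $1$ mod $D$. We use the following textbook form of the prime
number theorem for progressions.

\medskip\noindent
\textbf{Page's Theorem} (\cite{page}; see \cite[Ch.~20]{dav}).
\emph{There is a constant $\kappa>0$ such that, for every $X\ge2$, there is an
integer $D_0=D_0(X)>1$ with
\[
\psi(X;D,1)=\frac{X}{\varphi(D)}+O\!\left(Xe^{-\kappa\sqrt{\log X}}\right)
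\]
for all $D\le e^{\sqrt{\log X}}$ not divisible by $D_0$. The implied constant
is absolute.}

\begin{algor}\label{alg}
On input $N$, let $D_1$ be the product of the first $N$ primes, $D_2$ the
product of the next $N$, and $X:=2^{N^3}$. In each round, for $j=1,2$, choose
$c\in[\lfloor X/D_j\rfloor]$ uniformly and test $p:=1+cD_j$ for primality in
deterministic polynomial time \cite{aks}. At the first success, output $p$ and
the $N$ prime factors of $D_j$. \dia
\end{algor}

\noindent\textbf{Proof of Theorem \ref{thm:primes}:}
We may assume that $N$ exceeds any fixed constant, since surplus $q_i$ can be
discarded. By Chebyshev's bound, the first $2N$ primes are $O(N\log N)$. So
they can be listed in polynomial time, and
$\log D_j=O(N\log N)=o(\sqrt{\log X})$.

As $D_1$ and $D_2$ are coprime, one of them, say $D$, is not divisible by
$D_0$. For this $D$, the error term in Page's Theorem is $o(X/D)$. So is the
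contribution $O(\sqrt X\log^2X)$ of the proper prime powers. Hence, for large
$N$,
\[
\sum_{p\le X,\ p\equiv1\ (\mathrm{mod}\ D)}\log p\ \ge\ \frac{X}{2D}.
\]
Each summand is less than $N^3$, and there are at most $X/D$ choices of $c$.
So each round of Algorithm~\ref{alg} succeeds with probability at least
$1/(2N^3)$. Its output is always correct.

Under the Wagstaff Conjecture, test $1+cD_1$ for $c=1,2,\ldots$ instead. A
prime appears within $O(\log^2D_1)$ steps. \qed

\subsection{Transferring from $\F_p$ to $\Q_p$}
\begin{dfn}\label{dfn:E}
For nontrivial $f$, put $g:=\gcd(a_2,\ldots,a_m)$. Let $E$ be the set of pairs
$(f,p)$, with $f$ nontrivial, such that $p\mid gc_1c_m$ or $\bar f$ has a
multiple root in $\F_p$. \dia
\end{dfn}

\begin{cor}\label{cor:transfer}
Let $f$ be nontrivial and $(f,p)\notin E$. Then $f$ has a root in $\Q_p$ iff
$\bar f$ has a root in $\F_p$.
\end{cor}
\pf Since $p\nmid c_1c_m$, we have $f_v=\bar c_1$ for $v>0$, and
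$f_v=\bar c_my^{a_m}$ for $v<0$. Neither has a nonzero root. Also
$f_0=\bar f$, whose roots in $\F_p$ are all nonzero and simple. Now apply
Lemma~\ref{lemma:init}. \qed

\begin{rem}
The exceptional set used in \cite{airr} is a different one, defined by $p$
dividing a discriminant. It therefore also takes in multiple roots outside
$\F_p$. Ignoring those is what makes the following count elementary. \dia
\end{rem}

\subsection{The Density of the Exceptional Set}
Let $\pi(H)$ be the number of primes up to $H$.

\begin{lemma}\label{lemma:density}
For every support $A$ with $a_1=0$ and $m\ge2$, the set $E$ satisfies
\[\delta_A(H)\le\frac{\log_2a_m+8\ln H}{\pi(H)}.\]
\end{lemma}
\pf At most $\log_2a_m$ primes divide $g$. Fix any other prime $p\le H$, and
an index $j\ge2$ with $p\nmid a_j$. Choose the $c_i$ independently and
uniformly among the nonzero integers in $[-H,H]$. Each residue class mod $p$
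has probability at most $\lceil H/p\rceil/H\le2/p$. So $p\mid c_1c_m$ with
probability at most $4/p$. This event includes the case of a root at $0$.

Now fix $r\in\F_p^*$ and all coefficients except $c_1$ and $c_j$. The equation
$r\bar f'(r)=0$ does not involve $c_1$, and it determines $c_j$ mod $p$. The
equation $\bar f(r)=0$ then determines $c_1$ mod $p$. So $r$ is a multiple
root with probability at most $4/p^2$. Summing over $r$, we find that
$(f,p)\in E$ with probability at most $8/p$. To finish, average over $p\le H$
and use $\sum_{p\le H}1/p\le\ln H$. \qed

\medskip
The bound does not depend on $m$ and is logarithmic in the degree. So it still
tends to $0$ if the exponents, too, are allowed to range up to $H$.

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}
In Assertions (1)--(3) we answer trivial inputs directly, so assume that $f$
is nontrivial. Powers modulo an integer are computed by repeated squaring.

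\medskip\noindent
\textbf{(Assertion (1): binomials):}
Let $f=c_1+c_2x^d$, and write $-c_1/c_2=p^eu$ with $\ord_pu=0$. Then $f$ has a
root in $\Q_p$ iff $d\mid e$ and $u$ is a $d$th power in $\Z_p^*$. Put
$\rho:=p$ for odd $p$, and $\rho:=4$ for $p=2$. With $k:=\ord_pd$ and
$h:=\varphi(\rho)/\gcd(d,\varphi(\rho))$, we claim that
\[
u\text{ is a $d$th power in }\Z_p^*\iff u^h\equiv1\pmod{\rho p^k}.
\]
Since $\rho p^k\le2pd$, this congruence can be checked in polynomial time.

To prove the claim, write $u=\zeta u_1$ with $\zeta\in\mu$ and
$u_1\in1+\rho\Z_p$, as in Lemma~\ref{lemma:units}. By Lemma~\ref{lemma:cyclic},
$\zeta$ is a $d$th power in $\mu$ iff $\zeta^h=1$. Next, $u_1$ is a $d$th power
in $1+\rho\Z_p$ iff $\log u_1\in d\rho\Z_p=\rho p^k\Z_p$. Either $p\nmid h$ or
$k=0$, so this is equivalent to $h\log u_1\in\rho p^k\Z_p$, that is, to
$u_1^h\in1+\rho p^k\Z_p$. The two conditions together say exactly that
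$u^h\in1+\rho p^k\Z_p$. \qed

\medskip\noindent
\textbf{(Assertion (2): non-collinear trinomials):}
If some $f_v$ had three terms, the three given points would be collinear. If
$f_v$ has one term, it has no nonzero root. So, by Lemma~\ref{lemma:init}, we
need only examine those $v\in\Z$ for which
$f_v=\bar u_iy^{a_i}+\bar u_jy^{a_j}$ with $i<j$. Such a $v$ equals
$(\ord_pc_i-\ord_pc_j)/(a_j-a_i)$, which leaves at most three candidates.

Since $p\nmid a_j-a_i$, every nonzero root of this binomial is simple. Hence
$f$ has a root of valuation $v$ iff $-\bar u_i/\bar u_j$ is an $(a_j-a_i)$th
power in $\F_p^*$. Lemma~\ref{lemma:cyclic} decides this in polynomial
time. \qed

\medskip\noindent
\textbf{(Assertion (3): certificates for most inputs):}
Take $E$ as in Definition~\ref{dfn:E}. By Corollary~\ref{cor:transfer}, a root
of $\bar f$ in $\F_p$ is a certificate outside $E$, and it can be checked in
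polynomial time. By Lemma~\ref{lemma:density} and Chebyshev's bound, $E$ has
natural density $0$. In particular, it is a proper subset. For each nontrivial
support, regard $(c_1,\ldots,c_m,p)$ as coordinates. The pairs in $E$ with that
support are exactly those lying on one of the countably many hypersurfaces
\[
gc_1c_m=kp,\qquad (f(r)-kp)^2+(f'(r)-lp)^2=0\qquad(k,l,r\in\Z).
\]

It remains to test membership for $f=c_1+c_2x^a+c_3x^b$, where $0<a<b$ and
$g=\gcd(a,b)$. If $p\mid gc_1c_3$, then $(f,p)\in E$. Otherwise we must decide
whether some $r\in\F_p^*$ satisfies
\[
c_2r^a+c_3r^b=-c_1,\qquad ac_2r^a+bc_3r^b=0\qquad\text{in }\F_p.
\]
\begin{itemize}
\item If $p\mid b-a$, then $p\nmid a$, and the equations force $p\mid c_1$. So
there is no solution.
\item If $p\mid c_2$, there is a solution iff $p\mid b$ and $-c_1/c_3$ is a
$b$th power in $\F_p^*$.
\item Otherwise, the equations are equivalent to
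\[
r^a=\alpha:=\frac{bc_1}{(a-b)c_2},\qquad r^b=\beta:=\frac{ac_1}{(b-a)c_3}.
\]
There is no solution if $\alpha\beta=0$. If $\alpha\beta\ne0$, find integers
$s,s'$ with $sa+s'b=g$, and set $\eta:=\alpha^s\beta^{s'}$. Any solution has
$r^g=\eta$. So one exists iff $\eta^{a/g}=\alpha$, $\eta^{b/g}=\beta$, and
$\eta$ is a $g$th power in $\F_p^*$.
\end{itemize}
By Lemma~\ref{lemma:cyclic}, each of these tests takes polynomial time. \qed

\medskip\noindent
\textbf{(Assertion (4): hardness under $\zpp$-reductions):}
Given a Subset Sum instance $(w_1,\ldots,w_n,t)$ with $n\ge1$, let $N$ be $n$
plus the bit length of $t+\sum_iw_i$. Theorem~\ref{thm:primes} yields
$q_1,\ldots,q_N$ and a prime $p>q_1\cdots q_N\ge2^N>t+\sum_iw_i$. Form $f$ by
\eqref{eq:star}, using $q_1,\ldots,q_n$. It has at most $3+\sum_{i\le n}q_i$
terms, with coefficients and exponents of $O(\log p)$ bits. So it can be
written down in polynomial time.

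The exponents $pjd_i$ are multiples of $p$ lying between $p$ and $p(p-1)$.
Hence $f$ is monic, $g=1$, and $\bar f'=-1$. Also $f(0)=t$ is prime to $p$.
Therefore $f$ is nontrivial and $(f,p)\notin E$. By
Corollary~\ref{cor:transfer} and Lemma~\ref{lemma:sum}, $f$ has a root in
$\Q_p$ iff the Subset Sum instance has a solution. So a $\zpp$ algorithm for
$\fqp$, even one that works only outside $E$, puts Subset Sum in $\zpp$. Thus
$\np\subseteq\zpp$. \qed

\medskip\noindent
\textbf{(Assertion (5): hardness under the Wagstaff Conjecture):}
The reduction above uses randomness only to find $p$. By the second part of
Theorem~\ref{thm:primes}, it now runs in deterministic polynomial time. Its
outputs again avoid $E$. \qed

\section{Appendix: Standard Facts}
A problem is in $\pp$ if it has a deterministic polynomial-time algorithm. It
is in $\zpp$ if it has a randomized algorithm that never errs and runs in
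expected polynomial time. It is in $\np$ if its yes-instances, and no others,
have certificates verifiable in polynomial time. For $\fqp(\cI)$ these
requirements apply to the inputs in $\cI$.

Chebyshev's bound is $\pi(H)\ge cH/\log H$ for $H\ge2$, with an absolute
constant $c>0$. We also use the following three facts.

\begin{lemma}[Hensel's Lemma]
If $F\in\Z_p[x]$ and $r\in\F_p$ is a simple root of $\bar F$, then $F$ has a
root in $\Z_p$ that reduces to $r$.
\end{lemma}

\begin{lemma}\label{lemma:cyclic}
In a cyclic group of order $M$, such as $\F_p^*$, an element $z$ is a $d$th
power iff $z^{M/\gcd(d,M)}=1$.
\end{lemma}

\begin{lemma}\label{lemma:units}
(See \cite[Ch.~II, Sec.~5]{neu}.) Let $\rho=p$ for odd $p$, and $\rho=4$ for
$p=2$. Then $\Z_p^*$ is the direct product of $1+\rho\Z_p$ and a cyclic group
$\mu$ of order $\varphi(\rho)$. For every $k\ge0$, the $p$-adic logarithm maps
$1+\rho p^k\Z_p$ isomorphically onto the additive group $\rho p^k\Z_p$.
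\end{lemma}

\end{document}
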